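# Potential analysis and production rate of the holographic Schwinger effect at arbitrary magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the holographic Schwinger effect in the fully backreacted magnetic brane of five-dimensional Einstein–Maxwell theory, for every $B/T^2$ and every direction of the electric field. Although this metric is not known in closed form, we prove that its components are monotonic in $B$. At fixed rest mass $m$ of the particles, the magnetic field raises the critical field, the potential barrier and the tunneling exponent. At fixed bare mass it lowers the critical field and the barrier, because it reduces the rest mass. This explains the opposite trends reported earlier at weak and strong field. At zero temperature the parallel critical field grows to three times its $B=0$ value, and the parallel exponent tends to the Semenoff–Zarembo form with $\lambda\to\lambda/9$. In a weak transverse electric field Schwinger's $1/E$ law fails, and the exponent is asymptotic to $\frac{2m\sqrt{\lambda\mathfrak B}}{3\pi E}\ln\frac{E_c}{E}$, where $\mathfrak B=\sqrt3B$.

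## I. Introduction

An electric field $E$ makes the vacuum decay into pairs of mass $m$ at a rate $\Gamma\sim e^{-\pi m^2/E}$, with the charge absorbed into $E$ [1]. Semenoff and Zarembo [2] found the strong-coupling counterpart in $\mathcal N=4$ super Yang–Mills theory by placing a probe D3-brane at finite radius in AdS$_5$:

$$
\Gamma\sim \exp\Big[-\frac{\pi m^2}{E}\Big(1-\frac{E}{E_0}\Big)^2\Big],\qquad E_0=\frac{2\pi m^2}{\sqrt\lambda}. \tag{1}
$$

Here $\lambda$ is the 't Hooft coupling. Sato and Yoshida [3] introduced the potential analysis, in which the barrier between the particles disappears at the critical field of the Dirac–Born–Infeld (DBI) action. Magnetic fields on the probe, with no effect on the geometry, were treated in [4,5].

Zhu, Hou and Chen [6] included the backreaction by using two limits of the D'Hoker–Kraus magnetic brane [7]. They found that the critical field falls with $B$ for $B\ll T^2$ and rises with $B$ for $B\gg T^2$. From the shape of the barrier they inferred that transverse pair production is enhanced in both limits, and they remarked that parallel production is suppressed at strong field. Later numerical studies of dilaton models also report that a magnetic field lowers the barrier [8–10]. The full magnetic brane has been used numerically for other observables, including the potential between infinitely heavy quarks [11] and the Chern–Simons diffusion rate [12].

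The analysis of [6] leaves open the intermediate fields, the reason for the change of sign, and the rate itself. We address all three in the same model, without approximating the metric:

1. At fixed rest mass and temperature, the critical field, the potential and the tunneling exponent grow monotonically with $B$ in every direction. See Eqs. (23) and (30). The sharp range of the parallel critical field is Eq. (24).
2. At fixed bare mass and temperature, the critical field and the potential fall monotonically with $B$. See Eq. (27). This extends the weak-field potential analysis of [6] to all $B/T^2$.
3. At $T=0$ the transverse exponent obeys the logarithmic law (37), and the parallel exponent obeys the two-sided bound (40). In particular, a lower barrier can come with a smaller rate.

In Sec. II we construct the backgrounds and compare them at different $B$. Sections III and IV contain the potential analysis at fixed rest mass and at fixed bare mass. Section V treats the production rate, and Sec. VI concludes.

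## II. Background geometry

With unit AdS radius, the action and the magnetic brane ansatz are [7]

$$
I=\frac1{16\pi G_5}\int d^5x\sqrt{-g}\,\big(R-F^{MN}F_{MN}+12\big), \tag{2}
$$

$$
ds^2=-U dt^2+\frac{dr^2}{U}+a^2(dx_1^2+dx_2^2)+c^2dx_3^2,\qquad F=B\,dx_1\wedge dx_2 . \tag{3}
$$

The physical magnetic field is $\mathfrak B=\sqrt3B$. We put the horizon at $r=0$, so that $U(0)=0$ and $U'(0)=4\pi T$. At infinity $U/r^2$, $a/r$ and $c/r$ tend to 1. Define

$$
A=a^2c,\qquad P=\frac{A'}A,\qquad \sigma=\frac{c'}c-\frac{a'}a,\qquad \eta=\frac\sigma P,\qquad b=\frac{B^2}{a^4}, \tag{4}
$$

so that $a'/a=(P-\sigma)/3$ and $c'/c=(P+2\sigma)/3$. The Einstein equations, Eq. (2.5) of [7], become

$$
(AU')'=\big(8+\tfrac43b\big)A,\qquad (UAP)'=(12-2b)A,\qquad (UA\sigma)'=2bA, \tag{5}
$$

$$
\mathcal C\equiv U'P+\tfrac23U(P^2-\sigma^2)-12+2b=0 . \tag{6}
$$

Equations (5) imply $(UA^2\mathcal C)'=0$, so the constraint is automatic when there is a regular horizon. The second equation of (5), the constraint and the definition of $b$ give

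$$
\Big(\frac3P\Big)'=1+2\eta^2,\qquad b'=-\frac43P(1-\eta)\,b . \tag{7}
$$

The first equation of (5) integrates to

$$
U'(r)=4\pi T\,\frac{A(0)}{A(r)}+\int_0^r\Big(8+\frac43b(r')\Big)\frac{A(r')}{A(r)}\,dr' . \tag{8}
$$

### A. Finite temperature

Fix $T>0$ and label the solutions by $b_h=b(0)$. With $\hat A=A/A(0)$ and $N=U\hat A$, Eq. (5) gives

$$
NP=\int_0^r(12-2b)\hat A\,dr',\qquad N\sigma=2\int_0^r b\hat A\,dr' . \tag{9}
$$

In particular $P(0)=(6-b_h)/2\pi T$ and $\sigma(0)=b_h/2\pi T$.

Continuous functions $P,\sigma$ determine $\hat A$, $b$ and $U$ by integration, and $N/r$ stays near $4\pi T$ for small $r$. On a short interval, Eq. (9) is therefore a fixed-point problem whose Lipschitz constant is of the order of the length of the interval. It has a unique solution, which depends continuously on $b_h$.

By Eq. (9), $N(P-\sigma)=4\int_0^r(3-b)\hat A\,dr'$. There are three cases.

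- If $b_h>3$, then $a$ decreases and $b$ stays above 3. The solution is not asymptotically AdS$_5$.
- If $b_h=3$, the solution is BTZ$\times\mathbb R^2$:

$$
b=3,\qquad \eta=1,\qquad U=3r(r+2r_+),\qquad \hat A=1+\frac r{r_+},\qquad r_+=\frac{2\pi T}3 . \tag{10}
$$

- If $0\le b_h<3$, then $a$ increases and $b$ is nonincreasing. Moreover $0\le\sigma<P\le P(0)$ and $U'>0$, so the solution exists for all $r$.

Dividing the two equations (9) gives

$$
\eta=\frac{\beta}{6-\beta},\qquad \beta(r)=\frac{\int_0^r b\hat A\,dr'}{\int_0^r\hat A\,dr'} . \tag{11}
$$

Since $\beta$ is a running average of $b$, the function $\eta$ is nonincreasing.

For $b_h<3$ we have $\eta\le\eta(0)<1$ and $P\ge1/(r+1/P(0))$, so Eq. (7) gives $b\to0$. Hence $\eta\to0$ and $rP\to3$. It follows that $\hat A=r^{3+o(1)}$ and $b\le r^{-4+o(1)}$, and then that $\eta=O(r^{-3})$. Integrating Eq. (7),

$$
\frac3P=\rho-2\int_r^\infty\eta^2dr',\qquad \rho\equiv r+\delta,\qquad \delta=\frac{6\pi T}{6-b_h}+2\int_0^\infty\eta^2dr . \tag{12}
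$$

After a constant rescaling of the $x_i$, both $a$ and $c$ equal $\rho\,[1+O(\rho^{-3})]$, and Eq. (9) gives $U/r^2\to1$. Every solution with $b_h<3$ is thus asymptotically AdS$_5$.

Now take two solutions at the same temperature with $0\le b_{h1}<b_{h2}\le3$. We claim that at every $r$

$$
b_2>b_1,\qquad \eta_2>\eta_1,\qquad P_2<P_1 . \tag{13}
$$

These inequalities hold at $r=0$. Suppose they hold on $[0,r_*)$. There $\hat A_2/\hat A_1$ and $b_1$ are both nonincreasing. By Chebyshev's integral inequality, the average of $b_1$ with weight $\hat A_2$ is at least its average with weight $\hat A_1$. Since $b_2>b_1$, we get $\beta_2>\beta_1$, and hence $\eta_2>\eta_1$, at $r_*$. The first equation of (7) then gives $P_2<P_1$ at $r_*$. Finally $P_2(1-\eta_2)<P_1(1-\eta_1)$, so the second equation gives $b_2>b_1$ at $r_*$. There is no first point of failure, which proves (13).

The boundary field is $B^2=\lim_{r\to\infty}b\,(3/P)^4$. By Eq. (7),

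$$
B^2=b_h\Big(\frac{6\pi T}{6-b_h}\Big)^4\exp\Big[\frac43\int_0^\infty P\,(\eta+2\eta^2)\,dr\Big]. \tag{14}
$$

This is continuous on $0\le b_h<3$ by dominated convergence. Indeed, (13) bounds $P$ by its value at $b_h=0$, and $\eta$ by its value at any larger $b_h$. It diverges as $b_h\to3$ by Fatou's lemma and Eq. (10). It is strictly increasing, because for $b_{h1}>0$ the ratio $b_2/b_1$ starts above 1 and increases to $B_2^2/B_1^2$.

Hence for each $T>0$ and $B\ge0$ there is exactly one regular brane of the form (3), and (13) holds whenever $B_2>B_1$.

### B. Zero temperature

At $T=0$ and $B=0$ the background is AdS$_5$. For $B>0$ it is the boost-invariant solution, $U=c^2$, that approaches AdS$_3\times\mathbb R^2$ in the infrared [7]. The constraint becomes $UP^2=3(6-b)/(2+2\eta-\eta^2)$. With $s=\ln A$, the field equations reduce to $d\ln P/ds=-(1+2\eta^2)/3$ and

$$
\frac{db}{ds}=-\frac43(1-\eta)\,b,\qquad \frac{d\eta}{ds}=\frac23(2+2\eta-\eta^2)\Big(\frac b{6-b}-\eta\Big). \tag{15}
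$$

Conversely, these equations give $d\ln U/ds=\frac23(1+2\eta)$, as $U=c^2$ requires.

The infrared point $(b,\eta)=(3,1)$ is a saddle with eigenvalues $-1\pm\sqrt{19/3}$. Its unstable branch with $b<3$ enters the region $0<b/(6-b)<\eta<1$. Both variables decrease in this region, and the flow points inward on the curve $\eta=b/(6-b)$. The branch therefore ends at $(0,0)$. Both eigenvalues there equal $-4/3$, so again $\eta=O(r^{-3})$.

The radial coordinate is $r=\int_{-\infty}^s ds'/P$. As $r\to0$ one has $rP\to1$, $U/r^2\to3$ and $a^2\to B/\sqrt3$. Equations (8) and (12) hold with $T=0$.

The integration constant in $P$ rescales $r$ and fixes $B$. Consequently $b$, $\eta$, $a/c$ and $U/r^2$ depend only on $r/\sqrt B$. Since $b$ and $\eta$ decrease with $r$, they increase with $B$. Then $3/P=r+2\int_0^r\eta^2dr'$ increases with $B$, and (13) holds at $T=0$ as well.

### C. Dependence on the magnetic field

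The combination $AU'-2UAc'/c$ is constant by Eq. (5). The two anisotropy factors of the metric are therefore

$$
\Theta\equiv\frac{c^2}U=\exp\int_r^\infty\frac{4\pi T}{N}\,dr',\qquad \Xi\equiv\frac{a^2}{c^2}=\exp\int_r^\infty2\sigma\,dr', \tag{16}
$$

with $\Theta=1$ at $T=0$. Both are nonincreasing in $r$, and $\Xi>1$ for $B>0$.

Let $B_2>B_1$ at the same temperature. Equations (8) and (13) give $U_2>U_1$ for $r>0$. Equations (12) and (13) give $\delta_2>\delta_1$.

For $T>0$, adding the first two equations of (5) gives $N''=(20-\frac23b)\hat A$, with $N(0)=0$ and $N'(0)=4\pi T$. The right side decreases with $B$. Hence $N_2<N_1$, and $\Theta_2/\Theta_1$ exceeds 1 and decreases with $r$.

To compare $\Xi$, note that $\sigma_2(0)>\sigma_1(0)$ and

$$
b\hat A=b_h\exp\int_0^r\Big[\sigma-\frac13P(1-\eta)\Big]dr' .
$$

If $\sigma_2>\sigma_1$ on $[0,r_*)$, then $b_2\hat A_2>b_1\hat A_1$ there. Equation (9) and $N_2<N_1$ then give $\sigma_2>\sigma_1$ at $r_*$. So $\sigma_2>\sigma_1$ everywhere, and $\Xi_2>\Xi_1$. At $T=0$ the same conclusion holds because $\Xi$ is a decreasing function of $r/\sqrt B$. In summary,

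$$
U_2>U_1,\qquad \Theta_2\ge\Theta_1,\qquad \Xi_2>\Xi_1\qquad\text{at equal } r>0 . \tag{17}
$$

We also need the comparison at equal $\rho=r+\delta$. The point in the second geometry then has the smaller $r$. Because $\eta$, $\Theta$ and $\Xi$ are nonincreasing in $r$, their orderings persist. The first formula in Eq. (12) now gives $P_2>P_1$, so $A_2/A_1$ increases with $\rho$ towards its limit 1. Therefore

$$
A_2<A_1,\qquad \Theta_2\ge\Theta_1,\qquad \Xi_2>\Xi_1\qquad\text{at equal } \rho>\delta_2 . \tag{18}
$$

## III. Potential analysis with fixed rest mass

Following [2,3,6], we hold a probe D3-brane at $r=r_0$ and turn on a constant electric field on it. The string tension is $T_F=\sqrt\lambda/2\pi$. Two masses can be assigned to the particles:

$$
m=T_Fr_0,\qquad M=T_F\rho_0=m+T_F\,\delta(B,T). \tag{19}
$$

The rest mass $m$ is the energy of a straight string from the probe to the horizon, so $2m$ is the threshold for an unbound pair. The bare mass $M$ measures the position of the probe relative to the asymptotic AdS region. At $B=0$ their difference is the familiar thermal shift $\sqrt\lambda\,T/2$ [13].

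For a static string, the Nambu–Goto action gives the sum of the Coulomb potential and the static energy as

$$
V(\mathbf x)=T_F\inf\int\sqrt{dr^2+G_\perp(dx_1^2+dx_2^2)+G_\parallel\,dx_3^2}, \tag{20}
$$

$$
G_\perp=Ua^2=U^2\Theta\,\Xi,\qquad G_\parallel=Uc^2=U^2\Theta . \tag{21}
$$

The infimum is over curves between the horizon and the probe whose endpoints lie on the probe at separation $\mathbf x$. The total potential is $V_{\rm tot}=V-\mathbf E\cdot\mathbf x$.

Both $G$'s vanish at the horizon, so $V\le2m$. A curve that reaches radius $r$ costs at least $2T_F(r_0-r)$. Thus for $V<2m$ a minimizing sequence stays away from the horizon, and the infimum is attained by a connected string.

Let $\theta$ be the angle between $\mathbf E$ and the magnetic field. The DBI determinant on the probe is

$$
-\det(G_{\mu\nu}+\mathcal F_{\mu\nu})=UA^2\Big[1-\frac{E^2}{T_F^2}\Big(\frac{\sin^2\theta}{G_\perp}+\frac{\cos^2\theta}{G_\parallel}\Big)\Big].
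$$

It vanishes at the critical field $E_c(\theta)$ given by

$$
\frac1{E_c(\theta)^2}=\frac{\sin^2\theta}{E_\perp^2}+\frac{\cos^2\theta}{E_\parallel^2},\qquad E_{\perp,\parallel}=T_F\sqrt{G_{\perp,\parallel}(r_0)} . \tag{22}
$$

Fixing $m$ means fixing $r_0$. By Eqs. (17) and (21), both $G_\perp$ and $G_\parallel$ increase strictly with $B$ at every $r>0$. Every curve with $\mathbf x\neq0$ that stays outside the horizon therefore costs strictly more energy in the stronger field. **At fixed $m$ and $T\ge0$, for all $B_2>B_1\ge0$ and all $\theta$, $\mathbf E$ and $\mathbf x$,**

$$
E_c(\theta;B_2)>E_c(\theta;B_1),\qquad V_{\rm tot}(\mathbf x;B_2)\ge V_{\rm tot}(\mathbf x;B_1). \tag{23}
$$

The second inequality is strict if $\mathbf x\ne0$ and $V(\mathbf x;B_1)<2m$. This is immediate when $V(\mathbf x;B_2)=2m$. Otherwise one evaluates the minimizing string for $B_2$ in the first geometry.

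The limit $B\to\infty$ can be taken exactly. For $T>0$ it is the limit $b_h\to3$, so $U$, $b$ and $N$ converge at each $r$ to the values given by Eq. (10). Monotone convergence in Eq. (16) gives $\Theta\to(r+r_+)^2/[r(r+2r_+)]$. At $T=0$ the same limits for $U$, $b$ and $\Theta$ follow from scaling, with $r_+=0$. At $B=0$ one has $G_\parallel=(r+\pi T)^4-(\pi T)^4$. Hence

$$
\sqrt{(r_0+\pi T)^4-(\pi T)^4}\;\le\;\frac{E_\parallel}{T_F}\;<\;3(r_0+r_+)\sqrt{r_0(r_0+2r_+)}, \tag{24}
$$

and $E_\parallel$ rises from the lower to the upper bound as $B$ goes from 0 to $\infty$. At $T=0$ this reads $E_0\le E_\parallel<3E_0$.

The transverse critical field does not saturate. Since $a^2=B/\sqrt b$,

$$
E_\perp\simeq T_F\sqrt{\mathfrak B\,r_0(r_0+2r_+)}\qquad(B\to\infty), \tag{25}
$$

which reproduces the strong-field formula of [6].

For every $B>0$ we have $G_\perp>G_\parallel$. Thus $E_c(\theta)$ increases strictly on $[0,\pi/2]$. Replacing each point $\mathbf y$ of a string by $(\hat{\mathbf x}\cdot\mathbf y)\,\mathbf e_3$ also shows that $V(\mathbf x)\ge V(|\mathbf x|\mathbf e_3)$. The barrier is lowest along the magnetic field.

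As a check, expand to first order in $b_h\simeq B^2/(\pi T)^4$. Equations (9) and (12) give

$$
A=\rho^3,\qquad \delta=\pi T\Big(1+\frac{b_h}6\Big),\qquad \sigma=\frac{2B^2\ln(\rho/\delta)}{\rho\,(\rho^4-\delta^4)} .
$$

The horizon area $\delta^3$ agrees with [12]. From $\int_\delta^\infty\sigma\,d\rho=\pi^2b_h/48$ we find, for $m\to0$, that $E_\parallel$ and $E_\perp$ change by the relative amounts $(12-\pi^2)b_h/72$ and $(24+\pi^2)b_h/144$. Both are positive, as (23) requires.

## IV. Potential analysis with fixed bare mass

We now fix $M$, that is, $\rho_0$. We assume $\rho_0>\delta_2$, so that the probe is outside both horizons. Using $A=\Xi c^3$, Eq. (21) can be rewritten as

$$
G_\perp=A^{4/3}\,\Theta^{-1}\,\Xi^{-1/3},\qquad G_\parallel=A^{4/3}\,\Theta^{-1}\,\Xi^{-4/3}. \tag{26}
$$

By Eq. (18), both decrease strictly with $B$ at equal $\rho$. The rest mass $m=M-T_F\delta$ also decreases strictly.

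To compare the potentials at $\mathbf x\neq0$, consider the lowest configuration in the first geometry. If it is a connected string that stays in $\rho>\delta_2$, the same curve has lower energy in the second geometry. Otherwise its energy exceeds $2T_F(\rho_0-\delta_2)=2m_2$, which is at least $V(\mathbf x;B_2)$. **At fixed $M$ and $T\ge0$, for all $B_2>B_1\ge0$ and all $\theta$, $\mathbf E$ and $\mathbf x\neq0$,**

$$
E_c(\theta;B_2)<E_c(\theta;B_1),\qquad V_{\rm tot}(\mathbf x;B_2)<V_{\rm tot}(\mathbf x;B_1). \tag{27}
$$

By (23), this decrease is reversed once the probe is moved to restore the rest mass.

Equations (23) and (27) account for the findings of [6], where a coordinate position of the probe was fixed in each of two metrics. The radial coordinate of the weak-field metric there is our $\rho$, so that calculation fixes $M$. In the strong-field metric the horizon is at $2\pi T/3$ for every $B$, so that calculation fixes $m$. With either mass held fixed throughout, the trend never changes sign.

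Two further observations of [6] can be understood in the same way.

- The narrowing of the barrier at strong field was found at fixed $E/E_c$. By Eq. (25), this increases the applied field in proportion to $\sqrt B$. At fixed $E$, Eq. (23) applies.
- The weak-field metric used there has $a^2-c^2=B^2\ln\rho/\rho^2$. This keeps only the leading logarithm and is negative for $\rho<1$, where it favors transverse pairs. The exact metric has $a>c$ everywhere and favors parallel pairs, as was also found in the dilaton model of [8].

## V. Production rate

The static potential does not determine the rate, because a tunneling string also extends in Euclidean time $\tau$. Let $\Sigma$ be a compact, oriented, piecewise smooth worldsheet in the region $r\le r_0$ of the Euclidean geometry, with boundary on the probe. For $\mathbf E=E\mathbf n$ its action is [2]

$$
S[\Sigma]=T_F\,\mathcal A-E\,\Phi,\qquad \Phi=\oint_{\partial\Sigma}\mathbf n\cdot\mathbf x\;d\tau, \tag{28}
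$$

where $\mathcal A$ is the area.

We use the usual semiclassical prescription [14], in which the bounce is the lowest saddle separating the initial state from configurations of negative action. A *tunneling path* is a family $\Sigma_u$, $0\le u\le1$, in a compact region, which starts at the empty worldsheet and ends at $S<0$. We require continuity in the flat norm [15]. This allows sheets to split and join, and it makes $\Phi$ continuous. The tunneling exponent is defined by

$$
S_*=\inf_{\text{paths}}\ \sup_u S[\Sigma_u],\qquad \Gamma\sim e^{-S_*}. \tag{29}
$$

No symmetry of the bounce is assumed. We will see that (29) reproduces Eq. (1) at $B=T=0$.

### A. Arbitrary temperature and direction

Identify two branes with the same $T$ and $m$ through the coordinates $(\tau,r,\mathbf x)$. If $J^{MN}$ are the coordinate Jacobians of the worldsheet, its squared area element is $\sum_{M<N}g_{MM}g_{NN}(J^{MN})^2$. The coefficients are as follows, with $i=1,2$.

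| Plane | $\tau r$ | $\tau3$ | $\tau i$ | $r3$ | $ri$ | $i3$ | $12$ |
|---|---|---|---|---|---|---|---|
| $g_{MM}g_{NN}$ | $1$ | $U^2\Theta$ | $U^2\Theta\Xi$ | $\Theta$ | $\Theta\Xi$ | $U^2\Theta^2\Xi$ | $U^2\Theta^2\Xi^2$ |

By Eq. (17), none of them decreases with $B$. So the area of every worldsheet is nondecreasing in $B$, while $\Phi$ is unchanged. A tunneling path for $B_2$ is then a tunneling path for $B_1$, with no larger action at any $u$. **At fixed $m$ and $T\ge0$, for all $B_2>B_1\ge0$ and all $\mathbf E$,**

$$
S_*(B_2,\mathbf E)\ge S_*(B_1,\mathbf E). \tag{30}
$$

For $T>0$ this can be sharpened. Put $\kappa^2=\Theta_2(r_0)/\Theta_1(r_0)>1$. Since $\Theta_2/\Theta_1$ decreases with $r$, we have $\kappa^2\Theta_1\le\Theta_2$ below the probe. The map $\mathbf x\mapsto\kappa\mathbf x$ from the second geometry to the first then does not increase areas, and it multiplies $\Phi$ by $\kappa$. Hence $S_*(B_2,\mathbf E)\ge S_*(B_1,\mathbf E/\kappa)$.

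Because $c\le a$, the map $\mathbf x\mapsto(\mathbf n\cdot\mathbf x)\mathbf e_3$ does not increase areas either. At given $E$, the exponent is therefore smallest for a parallel field.

In the rest of this section $T=0$, and we write $\varepsilon=E/T_F$. For a transverse or parallel field, let $x$ be the coordinate along $\mathbf E$. Projection onto $(\tau,r,x)$ preserves $\Phi$ and does not increase $\mathcal A$, so we may work in these three dimensions. For almost every $r$, the slice $\gamma_r$ of $\Sigma$ is a union of closed plane curves. We denote its winding number by $\chi_r(\tau,x)$, and that of $\partial\Sigma$ by $\chi_0$. With the orientation of Eq. (28), $\Phi=\int\chi_0\,d\tau\,dx$.

Our lower bounds come from isoperimetric inequalities. Suppose that, for constants $K>0$ and $W>\varepsilon$, every worldsheet satisfies

$$
\Phi\le h(\mathcal A)\equiv\frac{\mathcal A}{W}+\frac{\mathcal A^2}{4K}. \tag{31}
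$$

For $\Phi\ge0$ put $y=h^{-1}(\Phi)$. Then $S/T_F\ge(1-\varepsilon/W)y-\varepsilon y^2/4K$. A tunneling path starts at $\Phi=0$ and ends at a positive $\Phi$ where this parabola is negative. By continuity it passes the top of the parabola, so

$$
S_*\ge\frac{T_FK}{\varepsilon}\Big(1-\frac\varepsilon W\Big)^2 . \tag{32}
$$

### B. Transverse to the magnetic field

Take $x=x_1$ and $B>0$, and define

$$
w(r)=a\sqrt U,\qquad \Lambda(r_1,r_2)=\int_{r_1}^{r_2}\frac a{\sqrt U}\,dr . \tag{33}
$$

The function $w$ is increasing. By Sec. II B, as $r\to0$ we have $w\simeq3\mu r$ and $a/\sqrt U\simeq\mu/r$, where $\mu=\sqrt{\mathfrak B}/3$.

For an upper bound, choose $r_1<r_0$ with $w(r_1)<\varepsilon$. Consider an open box hanging from the probe, with floor at $r_1$ and sides $\Delta\tau=u\Lambda$ and $\Delta x=ur_0$, where $\Lambda=\Lambda(r_1,r_0)$. Its action obeys

$$
\frac S{T_F}=2(r_0-r_1)\Delta\tau+2\Lambda\,\Delta x-[\varepsilon-w(r_1)]\,\Delta\tau\,\Delta x\le r_0\Lambda\big\{4u-[\varepsilon-w(r_1)]u^2\big\}.
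$$

Increasing $u$ from zero until the action is negative gives a tunneling path. Hence

$$
S_\perp\le\frac{4T_F\,r_0\,\Lambda(r_1,r_0)}{\varepsilon-w(r_1)} . \tag{34}
$$

For a lower bound, take any $0<r_1<r_2<r_0$. We apply the projection argument of Loomis and Whitney [16] to two different slices.

Let $n(\tau,x)$ count, with multiplicity, the points of $\Sigma\cap\{r\ge r_1\}$ that project to $(\tau,x)$. The area element there is at least $w(r_1)|d\tau\wedge dx|$, so $\int n\le\mathcal A/w(r_1)$. The winding number changes with $r$ only when a sheet is crossed, so $|\chi_r-\chi_0|\le n$ for $r\ge r_1$. Winding numbers are integers, and therefore

$$
|\chi_r\chi_{r'}|\ge\min(|\chi_r|,|\chi_{r'}|)\ge|\chi_0|-n\qquad(r,r'\ge r_1).
$$

On the other hand, $|\chi_r(\tau,x)|$ is at most half the number of intersections of $\gamma_r$ with the line of constant $\tau$. Likewise $|\chi_{r'}(\tau,x)|$ is at most half the number of intersections of $\gamma_{r'}$ with the line of constant $x$. Integrating the product over the plane gives

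$$
\oint_{\gamma_r}|d\tau|\ \oint_{\gamma_{r'}}|dx|\ \ge\ 4\Big(\Phi-\frac{\mathcal A}{w(r_1)}\Big). \tag{35}
$$

Let $\mathcal A_+$ be the area of $\Sigma$ in $r_2<r<r_0$, and $\mathcal A_-$ its area in $r_1<r<r_2$. Keeping one term of the area element in each region,

$$
\mathcal A_+\ge\int_{r_2}^{r_0}dr\oint_{\gamma_r}|d\tau|,\qquad \mathcal A_-\ge\int_{r_1}^{r_2}dr'\,\frac a{\sqrt U}\oint_{\gamma_{r'}}|dx| .
$$

Since $\mathcal A^2\ge4\mathcal A_+\mathcal A_-$, Eq. (35) gives (31) with $W=w(r_1)$ and $K=4(r_0-r_2)\Lambda(r_1,r_2)$. Thus, if $w(r_1)>\varepsilon$,

$$
S_\perp\ge\frac{4T_F(r_0-r_2)\,\Lambda(r_1,r_2)}{\varepsilon}\Big(1-\frac{\varepsilon}{w(r_1)}\Big)^2 . \tag{36}
$$

Now let $E\to0$ and put $L=\ln(E_\perp/E)$. Choose $w(r_1)=\varepsilon/L$ in (34). In (36) choose $w(r_1)=\varepsilon L$, with $r_2$ fixed. In both cases $\Lambda=\mu L\,[1+o(1)]$. Letting $r_2\to0$ afterwards, the two bounds agree. **At $T=0$, for every fixed $B>0$ and $m>0$,**

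$$
S_\perp=\frac{2m\sqrt{\lambda\mathfrak B}}{3\pi E}\,\ln\frac{E_\perp}E\;\big[1+o(1)\big]\qquad(E\to0). \tag{37}
$$

The logarithm is the infrared divergence of $\Lambda$, which is the cost of moving a string across the magnetic field in the AdS$_3\times\mathbb R^2$ region. The static potential does not contain this factor.

### C. Parallel to the magnetic field

Take $x=x_3$, so that the metric is $U(d\tau^2+dx^2)+dr^2/U$. The ratio $U/r^2$ depends only on $r/\sqrt B$ and increases with $B$, so it decreases with $r$. With $k=U(r_0)/r_0^2=E_\parallel/E_0$,

$$
kr^2\le U(r)\le3r^2\qquad(0<r\le r_0). \tag{38}
$$

Let $\phi(r)=|\int\chi_r\,d\tau\,dx|$. It vanishes for small $r$, and we set $\phi(r_0)=|\Phi|$. The planar isoperimetric inequality with multiplicities [15] states that $\mathrm{length}(\gamma_r)^2\ge4\pi\int\chi_r^2$, and the right side is at least $4\pi\phi$. Slicing the area by $r$ gives

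$$
\mathcal A\ge\int\sqrt{4\pi\phi\,dr^2+U^2d\phi^2}.
$$

The integral runs along the graph of $\phi$, with any jumps filled in by segments of constant $r$.

Define $Q=(r^2\phi/\pi+k^{-2})^{1/2}$ and $\Psi=2\pi(Q-1/k)$. By Eq. (38),

$$
\frac{(\partial_r\Psi)^2}{4\pi\phi}+\frac{(\partial_\phi\Psi)^2}{U^2}=\frac{r^2\phi/\pi+r^4/U^2}{Q^2}\le1 .
$$

The Cauchy–Schwarz inequality and $\Psi(r,0)=0$ then give $\mathcal A\ge\Psi(r_0,|\Phi|)$. Equivalently,

$$
|\Phi|\le\frac{\mathcal A}{kr_0^2}+\frac{\mathcal A^2}{4\pi r_0^2}. \tag{39}
$$

This is (31) with $W=kr_0^2$ and $K=\pi r_0^2$, so Eq. (32) supplies a lower bound.

For an upper bound, replace $U$ by $3r^2$, which can only increase areas. With $z=1/3r$ the metric becomes $(d\tau^2+dx^2+dz^2)/3z^2$. As in [2], consider the spherical caps $\tau^2+x^2+z^2=z_0^2+u^2$, $z\ge z_0=1/3r_0$. They have

$$
\Phi=\pi u^2,\qquad \mathcal A=2\pi\Big(\sqrt{r_0^2u^2+\tfrac19}-\tfrac13\Big).
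$$

They satisfy (39) with equality for $k=3$. The maximum of their action is therefore the right side of (32) with $W=3r_0^2$ and $K=\pi r_0^2$.

Combining the two bounds, **at $T=0$, for every $B\ge0$ and $0<E<E_\parallel$,**

$$
\frac{\pi m^2}E\Big(1-\frac E{E_\parallel}\Big)^2\le S_\parallel\le\frac{\pi m^2}E\Big(1-\frac E{3E_0}\Big)^2 . \tag{40}
$$

At $B=0$ we have $U=r^2$, and the caps with $z=1/r$ attain the lower bound. This recovers Eq. (1). For $B>0$ we have $E_\parallel>E_0$, so for $E<E_0$ the exponent in every direction is strictly larger than in Eq. (1).

As $B\to\infty$ we have $E_\parallel\to3E_0$, and the two bounds meet. For $E<3E_0$,

$$
S_\parallel\to\frac{\sqrt\lambda}6\Big(\sqrt{\frac{3E_0}E}-\sqrt{\frac E{3E_0}}\Big)^2 . \tag{41}
$$

This is the exponent of Eq. (1) with $\lambda$ replaced by $\lambda/9$.

Finally, return to fixed bare mass, with $T=0$ and $B>0$. By Eq. (27), the magnetic field lowers the barrier in both directions. As $E\to0$, however, Eqs. (37) and (40) give

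$$
E\,S_\parallel\to\pi m^2<\pi M^2,\qquad E\,S_\perp\to\infty, \tag{42}
$$

whereas both limits equal $\pi M^2$ at $B=0$. In a sufficiently weak electric field, the magnetic field thus enhances parallel production and suppresses transverse production.

## VI. Conclusion and discussion

We have determined how the backreaction of a magnetic field changes the holographic Schwinger effect for all $B/T^2$. At fixed rest mass it raises the critical field, the potential and the tunneling exponent. At fixed bare mass it makes the particles lighter, and this lowers the critical field and the potential. The weak-field and strong-field results of [6] are limits of these two different comparisons. At zero temperature and weak electric field, transverse production is suppressed in both comparisons, so the static barrier alone is not a reliable guide to the rate.

The results concern the model of [6]: classical strings in five-dimensional Einstein–Maxwell theory, ending on a probe held at fixed radius. The rate statements concern the semiclassical exponent (29), and we have not computed the prefactor. In Eq. (37) the limit $T\to0$ is taken before $E\to0$. Fields outside the Einstein–Maxwell truncation can destabilize magnetic AdS$_3\times\mathbb R^2$ solutions [17], so the low-temperature results need not carry over to the full type IIB theory.

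As in [6], the string endpoints feel the magnetic field only through the geometry. A direct coupling $\mathcal F_{12}=gB$ on the probe would leave $E_\parallel$ unchanged and multiply $E_\perp$ in Eq. (22) by $\sqrt{1+g^2b(r_0)}$, in line with [4,5]. By Eq. (13) this factor also increases with $B$, so the critical-field inequality in (23) would still hold.

The effect of such a coupling on the exponent remains open. It would also be useful to repeat the dilaton-model analyses of [8–10], to which our inequalities do not directly apply, at fixed rest mass and fixed electric field.
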